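\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbrem}[subsubsection]{Remark}
\newtheorem{sbpara}[subsubsection]{}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\lr}[1]{\langle#1\rangle}
\newcommand{\dl}{d\log}
\newcommand{\e}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Rsw}{Rsw}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\res}{res}
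\DeclareMathOperator{\st}{st}

\begin{document}
\title{Refined Swan conductors beyond mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a complete discrete valuation field $K$ of characteristic $0$ with residue field $F$ of characteristic $p>0$, and put $e_K=\ord_K(p)$. For $q\geq1$ write $H^q(K)=H^q(K,\Q_p/\Z_p(q-1))$. Thus $H^1(K)$ consists of the characters of $p$-power order, and $H^2(K)$ is the $p$-part of the Brauer group. Kato \cite{K1} filtered $H^q(K)$ by the Swan conductor and embedded each graded piece $F_n/F_{n-1}$ in $\m_K^{-n}/\m_K^{-n+1}\otimes\Omega^q_{O_K}(\log)$. For $q=1$, Kato, Leal and Saito \cite{KLS} lifted this embedding to an injection
\begin{equation}\label{old}
F_nH^1(K)/F_mH^1(K)\to \m_K^{-n}/\m_K^{-m}\otimes\Omega^1_{O_K}(\log),\quad m=\max(n-e_K,[n/p]).
\end{equation}
Their map sees at most $e_K$ steps of the filtration. We remove this restriction in two ways.

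In Section 3 we construct, for every $K$ and every $q$, a canonical injection
\begin{equation}\label{new}
F_nH^q(K)/F_mH^q(K)\to\Omega^q\lr{\m_K^{-n}/\m_K^{-m}},\quad m=\min\Bigl(\Bigl[\frac np\Bigr],\Bigl[\frac{2e_K}{p-1}\Bigr]\Bigr),
\end{equation}
which lifts (\ref{old}) and commutes with all extensions of $K$ (Theorem \ref{A}). In particular $m$ stays bounded as $n$ grows. The module of forms $\Omega^q\lr N$, defined in Section 2.2, equals $N\otimes\Omega^q_{O_K}(\log)$ when $pN=0$. Some change of target is forced, since for $K=\Q_p$ the target of (\ref{old}) has order $p$ for every $m<n$. We show that the constant $2$ cannot be replaced by a constant less than $2-1/p$ (\ref{sharp}). We also obtain a formula for the Swan conductor after an arbitrary extension of $K$, which improves those of \cite{KLS} and \cite{Le} (\ref{cond}).

In Section 4 we assume $[F:F^p]<\infty$. At the price of choosing coordinates, we go down to $m=0$ and determine the image. Write $O_K=W[[u]]/(E)$ with $W$ a Cohen ring. Let $M^q$ be the group of polar parts in $u$ of $q$-forms with coefficients in $W[1/p]/W$. For odd $p$, Theorem \ref{B} gives an isomorphism
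\begin{equation}\label{whole}
H^q(K)/F_0H^q(K)\cong\Bigl\{\omega\in M^q\;\Big|\;d\omega=0,\ \sum_{k\geq0}C^k(E_k\omega)=0\Bigr\}
\end{equation}
which carries the Swan conductor to the order of the pole. Here $C$ is a Cartier operator, $E_0=E$, and $E_k=(E^{p^k}-\varphi(E)^{p^{k-1}})/p^k$ for a Frobenius lift $\varphi$. The theorem also covers $p=2$, where the equation $d\omega=0$ acquires an explicit extra term. There is no condition on $e_K$.

In characteristic $p$, the range $m=[n/p]$ is due to Matsuda \cite{Ma} and Borger \cite{Bo} for $q=1$, and to Krishna and Majumder \cite{KM} for all $q$. The recent work in higher degree in mixed characteristic \cite{BN,Oo} attaches forms to single graded pieces. The closest predecessor of (\ref{whole}) is Kurihara's description \cite{Ku1} of $H^1(K)$ and of the Milnor $K$-groups for $e_K=1$ and $p$ odd. The graded pieces of Milnor $K$-groups were later computed by Nakamura \cite{Na} for odd $p\nmid e_K$, and by Kurihara \cite{Ku3} in a wildly ramified example. Those papers already describe Milnor $K$-groups by forms on a ring with a Frobenius lift.

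Our method is local. We pair a class with exponentials of forms, as in \cite{KLS}, but we do so over all relatively perfect extensions of $F$. This point of view comes from the duality theory of Kato \cite{K2} and Kato--Suzuki \cite{KS}, and its use for (\ref{old}) was announced in \cite[3.1.5]{KLS}. We prove the one duality statement that we need. The bound $2e_K/(p-1)$ is that of Kurihara's exponential \cite{Ku2}, which Leal \cite{Le} applied to conductors. Section 4 uses the exponential and the symbol formula of the Br\"uckner--Vostokov reciprocity law \cite[Chap.~VI, VII]{FV}.

We do not treat the globalization of \cite[\S4]{KLS}, or (\ref{whole}) for infinite $[F:F^p]$, and we do not determine the best constant between $2-1/p$ and $2$.

\section{Preliminaries}

\subsection{The Swan filtration (review)}

\begin{sbpara}
An extension $L/K$ means an extension of complete discrete valuation fields, not necessarily algebraic. We often use the same letter for a class and for its restriction to $L$. We write $\pi$ for a prime element of $K$ and $\zeta$ for a primitive $p$-th root of $1$. We put $\m=\m_K$, $\Omega^q(\log)=\Omega^q_{O_K}(\log)$ and $e'=pe_K/(p-1)$. For a tuple $y=(y_1,\dots,y_j)$ in $K^\times$ and $\chi\in H^q(K)$, we write $\{\chi,y\}\in H^{q+j}(K)$ for the cup product, and $\dl y=\dl y_1\wedge\dots\wedge\dl y_j$.
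\end{sbpara}

\begin{sbpara}
We use the following results of \cite[\S\S1, 5, 6]{K1}; see also \cite[\S2]{BN}. Put $H^q(F)=\varinjlim_sH^1(F,W_s\Omega^{q-1}_{\log})$.

\medskip
(K1) There are maps $\iota:H^q(F)\to H^q(K)$, equal to inflation for $q=1$ and compatible with symbols of units. The map $(h,h')\mapsto\iota h+\{\iota h',\pi\}$ identifies $H^q(F)\oplus H^{q-1}(F)$ with $F_0H^q(K)$, which is the kernel of $H^q(K)\to H^q(K^{\rm ur})$. If $[F:F^p]=p^r$ and $q\geq r+2$, then $H^q(F)=0$ and $H^q(K)=F_0H^q(K)$.

(K2) For $a\in F$ let $\as(a/p)\in H^1(K)$ be the unramified Artin--Schreier character of $a$. Define $\lambda:F\otimes\Omega^q(\log)\to H^{q+1}(K)$ by $\lambda(a\dl y)=\{\as(a/p),y\}$. Let $n\geq1$. Then $\chi$ lies in $F_nH^q(K)$ and has refined Swan conductor $\rsw_n\chi=\alpha\in\m^{-n}/\m^{-n+1}\otimes\Omega^q(\log)$ if and only if
$$\{\chi,1+x\}=\lambda(x\alpha)\qquad(x\in\pi^nO_L)$$
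for all $L/K$ of ramification index $1$. The kernel of $\rsw_n$ is $F_{n-1}H^q(K)$, and $H^q(K)=\bigcup_nF_nH^q(K)$.

(K3) An extension of ramification index $e$ maps $F_n$ to $F_{en}$, compatibly with $\rsw$.

\medskip
Suppose that $K$ is the closure of a directed union of closed subfields $K_1$ containing $\pi$. The union is henselian, so $H^q(K)=\varinjlim H^q(K_1)$. By (K2) and (K3), the same holds for each $F_nH^q$.
\end{sbpara}

\begin{sblem}\label{kummer}
Assume $\zeta\in K$. Each of the following $q$-forms equals $\rsw_n\chi$ for some $\chi\in F_nH^q(K)$ with $p\chi=0$.

(i) $x\dl x\wedge\dl y$, where $\ord_Kx=-n$ and $0<n<e'$.

(ii) $(\zeta-1)^{-p}\dl y$, where $n=e'$.
\end{sblem}

\begin{proof}
This is the standard computation of \cite{BK,K1}. By (K2) it suffices to treat $q=1$. Let $\kappa(a)$ be the Kummer character of $a$. Then $\{\kappa(a),b\}=-\{\kappa(b),a\}$, and $\kappa(1+(\zeta-1)^pw)=\as(\bar w/p)$ for integral $w$. This gives (ii). The Steinberg relation for $-a(1-b)/(1-a)$ gives
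\begin{equation}\label{DS}
\{1-a,1-b\}=\{1-ab,\,-a(1-b)/(1-a)\}.
\end{equation}
Taking $a=-(\zeta-1)^px$ and $b\in\pi^nO_L$, we find $\rsw_n\kappa(1-a)=-x\dl x$.
\end{proof}

\subsection{Differential forms}

\begin{sbpara}
A \emph{presentation} of $O_K$ is a surjection $S=W[[u]]\to O_K$, $u\mapsto\pi$, where $W\subset O_K$ is a Cohen ring of $F$. Let $E$ generate its kernel $I$. Let $\Omega^\bullet_S$ be the completed de Rham complex of $S$ with a log pole along $u$. The completion of $\Omega^1(\log)$ is the quotient of $O_K\otimes_S\Omega^1_S$ by $dE$. For a torsion $O_K$-module $N$ put
$$\Omega^q\lr N=\{\eta/E\;|\;\eta\in N\otimes_S\Omega^q_S,\ dE\wedge\eta=0\}\subset\Hom_S(I,N\otimes_S\Omega^q_S).$$
This imitates Barlet's regular forms on a hypersurface \cite{Ba}.
\end{sbpara}

\begin{sblem}\label{forms}
The module $\Omega^q\lr N$ is canonically independent of the presentation. An extension $L/K$ and an $O_K$-linear map from $N$ to a torsion $O_L$-module $N'$ induce a map $\Omega^q\lr N\to\Omega^q\lr{N'}$, functorially.
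\end{sblem}

\begin{proof}
Let $O_L=S'/I'$ be a presentation with variable $u'$. As $W$ is formally smooth over $\Z_p$, the map $O_K\to O_L$ lifts to a local homomorphism $g:S\to S'$ such that $g(u)$ is a unit times a power of $u'$. Modulo $u'$, both $g(E)$ and a generator of $I'$ are $p$ times a unit. Hence $g(E)$ generates $I'$, and we send $\eta/E$ to $g^*\eta/g(E)$.

For a second lift $g_1$, the difference $g_1-g$ defines a linear map $\theta:\Omega^1_S\to I'/I'^2=O_L\,g(E)\cong O_L$. Writing $i_\theta$ for contraction, we have
$$g_1(E)\equiv(1+\theta(dE))g(E)\bmod I'^2,\qquad g_1^*\eta\equiv g^*(\eta+dE\wedge i_\theta\eta)\bmod I'.$$
Contracting $dE\wedge\eta=0$ gives $dE\wedge i_\theta\eta=\theta(dE)\eta$. So the two lifts define the same map. Both assertions follow.
\end{proof}

\begin{sbpara}\label{normal}
The following maps are well defined and commute with extensions:
\begin{gather*}
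\wedge:\Omega^q\lr N\times(N'\otimes\Omega^j(\log))\to\Omega^{q+j}\lr{N\otimes N'},\\
(dE/E)\wedge:N\otimes\Omega^j(\log)\to\Omega^{j+1}\lr N.
\end{gather*}
Call $E$ \emph{normalized} if $E=p-u^{e_K}v$ with $v\in S^\times$. Such generators exist, and the lifts $g$ preserve them. The ratio of two of them is $1$ modulo $u^{e_K}$, and $dE\equiv0\bmod u^{e_K}$. So if $pN=0$, then $\eta/E\mapsto\eta$ is a functorial isomorphism $\Omega^q\lr N\cong N\otimes\Omega^q(\log)$.

An element of $\Omega^q\lr{K/\m^{-m}}$ has \emph{pole order} $\leq i$ if it lies in $\Omega^q\lr{\m^{-i}/\m^{-m}}$. For $i>m$ it then has a leading term in $\m^{-i}/\m^{-i+1}\otimes\Omega^q(\log)$, which vanishes exactly when the pole order is $<i$.
\end{sbpara}

\subsection{Exponential maps}

\begin{sbpara}\label{cases}
Let $\AH(x)=\exp(\sum_{k\geq0}x^{p^k}/p^k)$. It is a product of $\Z_{(p)}$-powers of the $1-x^k$ with $p\nmid k$. Hence $\{\AH(x),x\}=0$ in $H^2(K,\Z/p^s(2))$ for $0\neq x\in\m$.

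Let $n\geq1$. We treat two cases in parallel, and in both we put $m=[\mu]$.

\medskip
(a) $\mu=n/p$ and $\ex=\AH$.

(b) $\mu=2e_K/(p-1)<n$ and $\ex=\exp$.

\medskip
\noindent Under an extension of ramification index $e$, we replace $(n,\mu)$ by $(en,e\mu)$. For $x\in\m^{m+1}$ we write $dx=x\otimes\dl x$, with $d0=0$.
\end{sbpara}

Part 1 below is \cite[2.2.4]{KLS} in case (a), and a logarithmic form of the theorem of \cite{Ku2} in case (b).

\begin{sblem}\label{exp}
Let $\chi\in F_nH^q(K)$.

1. There is a homomorphism $\xi\mapsto(\chi,\xi)$ from $\m^{m+1}/\m^{n+1}\otimes\Omega^j(\log)$ to $H^{q+j+1}(K)$ such that $(\chi,x\dl y)=\{\chi,\ex(x),y\}$.

2. Let $L/K$ be finite and let $x\in L$ satisfy $\ord_Kx>\mu$. Then $\Cor(\chi,x)=(\chi,\Tr x)$. If $\zeta\in K$, then also $\Cor(\chi,dx)=(\chi,d\Tr x)$.
\end{sblem}

\begin{proof}
We have $\AH(x+x')\equiv\AH(x)\AH(x')$ modulo $(x,x')^p$. So in both cases $x\mapsto\{\chi,\ex(x)\}$ is additive on $\m^{m+1}$ and kills $\m^{n+1}$. Applying the congruence to the conjugates of $x$ gives the first formula in 2.

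Put $\st(x)=\{\ex(x),x\}\in H^2(K,\Z/p^s(2))$ and $\st(0)=0$. We claim that $\st$ is additive, and that $\Cor\circ\st=\st\circ\Tr$ if $\zeta\in K$. In case (a), $\st=0$. In case (b) we may assume $\zeta\in K$, since $[K(\zeta):K]$ is prime to $p$. Write $x=(\zeta-1)z$. Then $\exp x=\AH(\zeta z)/\AH(z)$, and therefore
$$\st(x)=\{\exp x,\zeta-1\}-\{\AH(\zeta z),\zeta\}.$$
The last symbol depends only on $\AH(\zeta z)$ modulo $p$-th powers. Now $p\ord_Kz>e'$, and $1+w$ is a $p$-th power if $\ord_Kw>e'$. The same congruence thus proves the claim, and with it part 2.

The module $\Omega^1(\log)$ is generated by the $\dl y$, subject to multiplicativity and to the additivity of $y\mapsto y\dl y$ on $O_K$. For $h\in\m^{m+1}$ we have $\{\ex(hy),y\}=\st(hy)-\{\ex(hy),h\}$, so these relations are respected in each variable. Finally $\{y,y\}=\{-1,y\}$ and $\dl(-1)=0$, so the map is alternating.
\end{proof}

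\subsection{Duality over the residue field}

In Sections 2.4 and 2.5 we assume $[F:F^p]=p^r<\infty$.

\begin{sbpara}\label{frame}
A \emph{frame} of $K$ is a tuple $t=(b_1,\dots,b_r,\pi)$, where $b=(b_i)$ lifts a $p$-base of $F$. It determines a presentation $S=W[[u]]$, with $W$ the Cohen subring containing $b$. In $S$ we read $t_{r+1}$ as $u$. The $\dl t_i$ form a basis of $\Omega^1_S$; let $\partial_i$ be the dual derivations. Let $\varphi$ be the Frobenius lift of $S$ with $\varphi(t_i)=t_i^p$. The monomials $t^a$ with $0\leq a_i<p$ form a basis of $S$ over $\varphi(S)$. Put $\psi(\sum_a\varphi(x_a)t^a)=x_0$. The operator $\psi$ also acts on $W$, on $F$ and on $K_0=W[1/p]$.

The letter $F'$ always denotes a \emph{relatively perfect} extension of $F$, that is, a field extension in which $b$ remains a $p$-base. It lifts uniquely and functorially to a Cohen ring $W'$ over $W$. Put $S'=W'[[u]]$ and $K'=K\otimes_WW'$. The extension $K'/K$ does not depend on the frame, and $t$ is a frame of $K'$.

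A \emph{monomial} of level $s$ and weight $a$ is an element $x=z^{p^s}t^a$ with $z\in W^\times$. It satisfies $\varphi(x)\equiv x^p\bmod p^{s+1}$ and $\dl x\equiv\sum a_i\dl t_i\bmod p^s$. The monomials of level $s$ lying in $u^iW$ generate $u^iW/p^s$ additively.

For $x\in K_0/W$, let $\as(x)\in H^1(K)$ be the unramified character defined by the equation $\varphi(y)-y=x$. Put $\tau(x)=\{\as(x),t\}\in H^{r+2}(K)$.
\end{sbpara}

\begin{sblem}\label{tau}
We have $\tau\circ\partial_i=0$ and $\tau\circ\psi=\tau$. The map $a\mapsto\tau(a/p)$ identifies $F/(1-\psi)F$ with the $p$-torsion of $H^{r+2}(K)$.
\end{sblem}

\begin{proof}
Let $x\in W$ be a monomial of level $s$ and weight $a$. Then $\as(x/p^s)$ is the Artin--Schreier--Witt character of the Teichm\"uller vector $[\bar x]\in W_s(F)$. So $\{\as(x/p^s),x\}=0$, by Witt's relation in the Brauer group of $F$. Multiply by the $b_k$ with $k\neq i$. Since $\{b_k,b_k\}=\{-1,b_k\}$ kills $H^1(F)$, we get $a_i\tau(x/p^s)=0$. This proves $\tau\partial_i=0$. It also shows that $\tau$ kills $\varphi(K_0)b^a$ for $a\not\equiv0\bmod p$. As $\tau\varphi=\tau$, we obtain $\tau\psi=\tau$.

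The $p$-torsion of $H^{r+1}(F)$ is the cokernel of $1-C$ on $\Omega^r_F$, where the Cartier operator is $C(a\dl b)=\psi(a)\dl b$. The last assertion now follows from (K1).
\end{proof}

\begin{sbpara}\label{test}
The field $F^+=F(T^{1/p^\infty})$ is relatively perfect over $F$. So is its completion $F^\natural$ at $T=\infty$. The latter consists of the series $\sum_{i\in\Z[1/p]}c_iT^i$ having finitely many terms above any given exponent, and $\psi(c_iT^i)=\psi(c_i)T^{i/p}$. A series $x$ with only negative exponents equals $-(1-\psi)\sum_{k\geq1}x^{p^k}$. It follows that $\sum c_iT^i\in(1-\psi)F^\natural$ if and only if
\begin{equation}\label{crit}
c_0\in(1-\psi)F\quad\text{and}\quad\sum_{k\in\Z}\psi^{N+k}(c_{ip^k})=0\ \text{ for each $i>0$ and $N\gg0$}.
\end{equation}
Let $K^+/K$ correspond to $F^+$. We write $T$ also for its Teichm\"uller lift, and put $\sigma=\as(T/p)$. By \ref{tau} and (\ref{crit}),
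\begin{equation}\label{nonzero}
\{\sigma,t\}\neq0\ \text{ in $H^{r+2}(K^+)$, for every frame $t$ of $K$.}
\end{equation}
\end{sbpara}

\begin{sbprop}\label{dual}
Let $V$ be a $W$-module of finite length. Suppose given homomorphisms $\theta:V\otimes_WW'\to H^{r+2}(K')$ for all $F'$, natural in $F'$. Then there is a unique $h\in\Hom_W(V,K_0/W)$ such that $\theta=\tau\circ(h\otimes1)$.
\end{sbprop}

\begin{proof}
If $h\neq0$, then $h(v)=1/p$ for some $v$, and $\tau(h(v)T)\neq0$. This proves uniqueness. The functor $\Hom_W(-,K_0/W)$ is exact, so by induction on the length it suffices to prove existence for $V=F$. By \ref{tau}, $\theta$ is then a natural additive map $F'\to F'/(1-\psi)F'$. We write $[x]$ for the class of $x$, and look for $w\in F$ with $\theta(x)=[wx]$.

Each $x\in F'$ is uniquely $\sum_ax_{k,a}^{p^k}b^a$, with $0\leq a_i<p^k$. The \emph{components} $x_{k,a}=\psi^k(b^{-a}x)$ are additive in $x$. Let $F\lr X=\bigcup_kF(X_{k,a})_a$ be the field generated by an element $X$ whose components of each level $k$ are independent variables. It is relatively perfect over $F$. Write $\theta(X)=[g(X)]$, where $g$ is a rational function of the components. In $F\lr X^\natural$ expand
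$$g(TX)=\sum_ig_i(X)T^i,\qquad\text{so that }\ g_i(TX)=T^ig_i(X).$$

In $F\lr X\lr Y^\natural$, naturality and additivity give $[g(TX+TY)]=[g(TX)]+[g(TY)]$. By (\ref{crit}), for $i>0$ and large $N$ the function $G_i=\sum_k\psi^{N+k}(g_{ip^k})$ satisfies $G_i(X+Y)=G_i(X)+G_i(Y)$. An additive rational function is an additive polynomial, so $G_i$ is a sum of terms $cX_{l,a}^{p^j}$ with $c\in F$. Moreover
$$[cx_{l,a}^{p^j}]=[\psi^j(c)x_{l,a}]=[\psi^j(c)^{p^l}b^{-a}x].$$
The part of $g(TX)$ with positive exponents has the same class as a finite sum of such $G_i(TX)$. After subtracting a suitable $[wx]$ from $\theta(x)$, we may therefore assume $\theta(TX)=[g_0(X)]$.

Let $y\in F'$. The components of $X+y/T$ are congruent to those of $X$ modulo negative powers of $T$. Hence there is a continuous $F$-embedding $F\lr X^\natural\to F'\lr X^\natural$ fixing $T$ and sending $X$ to $X+y/T$. It gives
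$$\theta(TX+y)=[g_0(X+y/T)]=[g_0(X)]=\theta(TX).$$
So $\theta(y)$ vanishes over $F'\lr X^\natural$, and by (\ref{crit}) already over $F'\lr X$.

It remains to show that if $c\in F'$ equals $f-\psi f$ with $f\in F'\lr X$, then $c\in(1-\psi)F'$. If $F'$ is finite, then $r=0$ and $f$ is algebraic over $F'$, so $f\in F'$. Otherwise write $f=A/B^p$ with $A,B$ polynomials in the components. Then $\psi f=\psi(A)/B$, and we specialize $X$ to an element of $F'$ at which $B\neq0$.
\end{proof}

\subsection{The residue map}

\begin{sbpara}
For $x\in S[1/u]$, let $\res(x\dl t/E)\in K_0/W$ be the class of the constant term of $x/E\in K_0((u))$. This defines $\res:\Omega^{r+1}\lr{K/\m}\to K_0/W$. Put
$$\rho=\tau\circ\res:\Omega^{r+1}\lr{K/\m}\to H^{r+2}(K).$$
For normalized $E$, the map $\res$ sends $a\dl t/E\in\Omega^{r+1}\lr F$ to $a/p$. So $\rho=\lambda$ on $\Omega^{r+1}\lr F$.
\end{sbpara}

\begin{sblem}\label{perfect}
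Let $m<n$, $q+j=r+1$ and $V=\m^{m+1}/\m^{n+1}\otimes\Omega^j(\log)$.

1. The pairing $\res(\omega\wedge\xi)$ identifies $\Omega^q\lr{\m^{-n}/\m^{-m}}$ with $\Hom_W(V,K_0/W)$.

2. If $\omega\neq0$, there is $\xi\in V$ such that $\rho(\omega\wedge T\xi)=\{\sigma,t\}$ over $K^+$.
\end{sblem}

\begin{proof}
The modules $\m^{-n}/\m^{-m}\otimes\Omega^q_S$ and $\m^{m+1}/\m^{n+1}\otimes\Omega^j_S$ are in perfect duality, with values in $(K/\m)\dl t$. The kernel of $dE\wedge$ in the first is the annihilator of the image of $dE\wedge$ in the second. Hence $\Omega^q\lr{\m^{-n}/\m^{-m}}=\Hom_{O_K}(V,\Omega^{r+1}\lr{K/\m})$. The image of a nonzero homomorphism contains the socle $\Omega^{r+1}\lr F$. This gives 2 and the injectivity in 1. Bijectivity follows by comparing lengths.
\end{proof}

\begin{sbpara}
We now describe $\rho$ without a frame. Let $\gamma:\mathrm{Gal}(\bar\Q_p/\Q_p)\to\Q_p$ correspond to $\pm\log:\Q_p^\times\to\Q_p$ under local class field theory, where $\log p=0$. For $x\in K$ and large $N$ put
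$$\beta(x)=\{\gamma/p^N,\exp(p^Nx)\}\in H^2(K).$$
This is independent of $N$. We choose the sign of $\gamma$ so that $\beta(x)=-\{\as(x),p\}$ over $\Q_p$. Since $\gamma/p^N\in F_{N-1}H^1(\Q_p)$, the map $\beta$ kills $O_K$. By \ref{exp} in case (b), we have $\Cor\circ\beta=\beta\circ\Tr$, and there are homomorphisms
$$\varepsilon:K/\m\otimes\Omega^j(\log)\to H^{j+2}(K),\qquad x\dl y\mapsto\{\beta(x),y\}.$$
They commute with all extensions.
\end{sbpara}

\begin{sbprop}\label{rho}
Every element of $\Omega^{r+1}\lr{K/\m}$ has the form $(dE/E)\wedge\eta$, and $\rho((dE/E)\wedge\eta)=\varepsilon(\eta)$. In particular, $\rho$ is independent of the frame.
\end{sbprop}

\begin{proof}
We first show that
\begin{equation}\label{unr}
\{\beta(z),b\}=-\{\as(z),p,b\}\quad\text{in $H^{r+2}(K_0)$, for $z\in K_0$.}
\end{equation}
Let $W_0$ be the Cohen ring of $\F_p(b)$, over which $F$ is relatively perfect. Apply \ref{dual} to $W_0[1/p]$ and $V=p^{-s}W_0/W_0$. We get a unique $w\in W_0/p^s$ such that $\{\beta(z),b\}=-\{\as(wz),p,b\}$ holds universally. Over $\bar\F_p(b)$, multiplying the $b_i$ by roots of unity of order prime to $p$ does not change their symbols. So these automorphisms fix $w$, which forces $w\in\Z/p^s$. Taking $z\in\Q_p$ gives $\tau((w-1)/p^s)=0$. But $1\notin(1-\psi)\F_p(b)$, as one sees from the constant terms of iterated Laurent expansions in $b$. Hence $w=1$, which proves (\ref{unr}).

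Take for $E$ the Eisenstein polynomial of $\pi$. Since $E'(\pi)\neq0$ and $K/\m$ is divisible, the first assertion holds, and every $\eta$ has the form $x\dl b$. Lift $x$ to $\tilde x\in W[u,u^{-1}]$. The form $\tilde xE'\,du/E$ on the projective line over $K_0$ has residue $\Tr x$ at $E=0$, where $\Tr=\Tr_{K/K_0}$, and an integral residue at infinity. By the residue theorem,
$$\rho((dE/E)\wedge x\dl b)=-\{\as(\Tr x),\pi,b\}.$$
By (\ref{unr}), its corestriction to $K_0$ is $\{\beta(\Tr x),b\}=\Cor\varepsilon(x\dl b)$. Finally $\Cor:H^{r+2}(K)\to H^{r+2}(K_0)$ sends $\{\iota h,\pi\}$ to $\{\iota h,p\}$, so it is bijective by (K1).
\end{proof}

\section{Refined Swan conductors}

\subsection{The statement}

\begin{sbthm}\label{A}
Let $F$ be arbitrary, let $q\geq1$, and let $n,m$ be as in case (a) or case (b) of \ref{cases}. There is a canonical homomorphism
$$\Rsw:F_nH^q(K)\to\Omega^q\lr{\m^{-n}/\m^{-m}}$$
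with the following properties.

1. Its kernel is $F_mH^q(K)$. If $\Sw\chi=i>m$, then $\Rsw\chi$ has pole order $i$ and leading term $\rsw_i\chi$.

2. It commutes with every extension $L/K$.

3. For $q=1$ it lifts the map (\ref{old}), provided in case (b) that $n\geq(p+1)e_K/(p-1)$.

4. In case (b) it is independent of $n$. It therefore gives an injection
$$H^q(K)/F_mH^q(K)\to\Omega^q\lr{K/\m^{-m}},\qquad m=[2e_K/(p-1)].$$
\end{sbthm}

The map (\ref{new}) is case (a) for $n\leq2e'$ and case (b) for $n>2e'$. The theorem is proved in Sections 3.2--3.4.

\subsection{Residue fields with a finite $p$-base}

\begin{sbpara}\label{defR}
Assume $[F:F^p]=p^r$. If $q>r+1$, then $H^q(K)=F_0H^q(K)$ and we put $\Rsw=0$. Otherwise let $j=r+1-q$ and $\chi\in F_nH^q(K)$. By \ref{exp}, \ref{dual} and \ref{perfect}, there is a unique element $\Rsw\chi$ such that
\begin{equation}\label{char}
(\chi,\xi)=\rho(\Rsw\chi\wedge\xi)\qquad\bigl(\xi\in\m_{K'}^{m+1}/\m_{K'}^{n+1}\otimes\Omega^j_{O_{K'}}(\log)\bigr)
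\end{equation}
for all $F'$. It is additive in $\chi$ and commutes with the extensions $K'/K$. By \ref{rho} it does not depend on the frame, so it commutes with isomorphisms of fields.

Let $\chi\in F_i$ with $m\leq i\leq n$. The left side of (\ref{char}) vanishes on $\m_{K'}^{i+1}$, so $\Rsw\chi$ has pole order $\leq i$. If $i>m$ and $x\in\m^i_{K'}$, then $\ex(x)\equiv1+x\bmod\m_{K'}^{i+1}$. Thus $(\chi,x\dl y)=\lambda(x\rsw_i\chi\wedge\dl y)$ by (K2), and the leading term is $\rsw_i\chi$. This proves property 1 for such $K$. Property 4 is clear from (\ref{char}).
\end{sbpara}

\subsection{Change of fields}

We keep the assumption $[F:F^p]=p^r$. The next two lemmas play the role of \cite[3.3.6]{KLS}, and the three kinds of generators in the second proof are taken from there. In both we may assume $j=r+1-q\geq0$. Leading terms show that pullback of forms is injective for the extensions $K'/K$ and for tame extensions.

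\begin{sblem}\label{var}
Let $L$ be the completion of $K(Z)$ for the Gauss valuation. Then $\Rsw$ commutes with $L/K$.
\end{sblem}

\begin{proof}
We may assume $F\supset\bar\F_p$. Let $\omega=\Rsw\chi$. The element $\Rsw(\chi_L)$ is fixed by $Z\mapsto cZ$ for every root of unity $c$ of order prime to $p$. These automorphisms have fixed field $F$ in $F(Z)$. By d\'evissage, the coefficients of $\Rsw(\chi_L)$ in the frame $(b,Z,\pi)$ come from $K$. That is,
$$\Rsw(\chi_L)=\omega_1+\omega_2\wedge\dl Z$$
with $\omega_1,\omega_2$ defined over $K$.

Let $\xi$ be a form of degree $j+1$ over $K^+$. Then $(\chi,\xi)\in H^{r+3}(K^+)=0$ and $\omega_1\wedge\xi=0$. By (\ref{char}) over $L^+$ and \ref{rho}, we get $\{\rho(\omega_2\wedge\xi),Z\}=0$. If $\omega_2\neq0$, then \ref{perfect} gives $\{\sigma,t,Z\}=0$, contrary to (\ref{nonzero}). So $\omega_2=0$.

For $\xi$ of degree $j$ over $K^+$, apply (\ref{char}) to $\xi$ and to $\xi\wedge\dl Z$. We get $\{\rho((\omega_1-\omega)\wedge\xi),Z\}=0$, and $\omega_1=\omega$ follows in the same way.
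\end{proof}

\begin{sblem}\label{fin}
$\Rsw$ commutes with every finite extension $L/K$.
\end{sblem}

\begin{proof}
Unramified extensions are relatively perfect. We claim that it suffices to treat $L=K(\theta)$ in the following two situations.

(t) $\theta^h$ is a prime element of $K$, with $p\nmid h$.

(w) $\zeta\in K$, $[L:K]=p$, and either $L/K$ is totally ramified with prime element $\theta$, or $\theta$ is a unit generating a purely inseparable residue extension of degree $p$.

Indeed, (t) gives all tame extensions. In general, let $K_1$ be the maximal tame subextension of a Galois closure of $L(\zeta)/K$. Then $LK_1/K_1$ is a tower of extensions of type (w), and pullback from $L$ to $LK_1$ is injective.

In both situations there is a tuple $t'$ in $K^\times$ such that, up to order, $(t',\theta)$ is a frame of $L$ and $(t',N\theta)$ is a frame of $K$. So $\Cor\{\sigma,t',\theta\}\neq0$ by (\ref{nonzero}). Put $\omega=\Rsw\chi$. By 2 of \ref{perfect}, applied to $\Rsw(\chi_L)-\omega$, it suffices to prove
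\begin{equation}\label{cor}
\Cor(\chi,\xi)=\Cor\rho(\omega\wedge\xi)
\end{equation}
for all $\xi$ over $L^+$. We rename $L^+/K^+$ as $L/K$.

The group of these $\xi$ is generated by the forms in the first row below. Here $y$ is a tuple in $K^\times$, and $x\in L$ and $a\in K$ have $\ord_K>\mu$.
$$\begin{array}{c|ccc}
\xi&x\dl y&dx\wedge\dl y&a\dl\theta\wedge\dl y\\ \hline
\xi^\flat&\Tr(x)\dl y&d\Tr(x)\wedge\dl y&a\dl N\theta\wedge\dl y
\end{array}$$
To see this, note that $\Omega^1_{O_L}(\log)$ is generated by $\dl\theta$ and $\dl K^\times$. In (t) the first kind is enough. In (w) the basis $1,\theta,\dots,\theta^{p-1}$ is orthogonal for the valuation, and $x=c\theta^i$ with $c\in K^\times$ and $0<i<p$ satisfies $ix\dl\theta=dx-x\dl c$. By \ref{exp} and the projection formula,
$$\Cor(\chi,\xi)=(\chi,\xi^\flat)=\rho(\omega\wedge\xi^\flat).$$

Choose a lift $S\to S_L$ as in \ref{forms}. As $S_L/ES_L=O_L$, it is finite free, and it is \'etale at the prime $(E)$. So $L\otimes\Omega^\bullet_{S_L}=L\otimes_S\Omega^\bullet_S$ has a trace map to $K\otimes_S\Omega^\bullet_S$. Every element of top degree is $dE\wedge x\dl b$ with $x\in L$. Hence \ref{rho} gives $\Cor\rho(\eta/E)=\rho(\Tr\eta/E)$ in top degree.

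Lift $x,a,\theta,y$ to elements of $S_L$ or $S$, with the variable inverted, preserving their orders. The trace of $S_L/S$ commutes with $d$ and sends $\dl\tilde\theta$ to $\dl N\tilde\theta$. Also $\Tr\tilde x\in u^{m+1}S$, because the $u$-adic valuation extends uniquely to $S_L$. Thus the trace of our lift of $\xi$ is a lift of $\xi^\flat$. It follows that $\Cor\rho(\omega\wedge\xi)=\rho(\omega\wedge\xi^\flat)$, which proves (\ref{cor}).
\end{proof}

\begin{sbpara}\label{fg}
Call a field \emph{small} if it is a complete discrete valuation field of characteristic $0$ with residue field finitely generated over $\F_p$. An extension of small fields is a finite extension of a tower of extensions as in \ref{var}. So $\Rsw$ commutes with all extensions of small fields.
\end{sbpara}

\subsection{Arbitrary residue fields}

\begin{sbpara}
Let $K$ be arbitrary. A Cohen ring of $F$ can be built from the Gauss valuation attached to a transcendence basis of $F$, by lifting algebraic residue extensions one generator at a time and completing. By the uniqueness of Cohen rings and Krasner's lemma, there are therefore lifts $x_\nu\in O_K$ of a transcendence basis such that the elements algebraic over $\Q(x_\nu)_\nu$ are dense in $K$.

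Let $\cD$ be the set of subfields of $K$ which contain a prime element and are finite over the closure of a field generated by finitely many $x_\nu$. It is a directed family of small fields with dense union. Every $\chi\in F_nH^q(K)$ comes from $F_nH^q(K_1)$ for some $K_1\in\cD$. We define $\Rsw^\cD\chi$ by pulling back from $K_1$. By \ref{fg} it is well defined, and it has properties 1 and 4 of \ref{A}.
\end{sbpara}

\begin{sblem}\label{approx}
Let $f:K_1\to K$ be any extension with $K_1$ small, and let $\chi\in F_nH^q(K_1)$. Then $\Rsw^\cD(f^*\chi)=f^*\Rsw\chi$.
\end{sblem}

\begin{proof}
The field $K_1$ is generated by an algebraic element $\theta$ over the Gauss completion of some $\Q(y_1,\dots,y_k)$. Approximate the $f(y_i)$ by elements of a member of $\cD$. By Hensel's lemma, the correspondingly transformed minimal polynomial of $\theta$ has a root in $K$ close to $f(\theta)$. For any $N$ we obtain an embedding $f'$ of $K_1$ in a member of $\cD$, with $f'\equiv f\bmod\m^N$ on $O_{K_1}$. The assertion holds for $f'$ by \ref{fg}.

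The class $\chi$ is inflated from a finite Galois group, so Krasner's lemma gives $f'^*\chi=f^*\chi$ for large $N$. The two pullbacks on the forms in question also agree for large $N$. Indeed, by formal smoothness the lifts $g,g'$ of \ref{forms} can be chosen congruent modulo a high power of the variable. Then the maps $g^*,g'^*$ on forms are congruent, and $g'(E)/g(E)$ is congruent to $1$, modulo a high power as well.
\end{proof}

Let $L/K$ be any extension. Applying \ref{approx} to $K_1\to L$ for $K_1\in\cD$ proves property 2. The case $L=K$ shows that $\Rsw^\cD$ is independent of $\cD$. By the next lemma we may call it $\Rsw$.

\begin{sblem}
If $[F:F^p]<\infty$, then $\Rsw^\cD$ is the map defined in \ref{defR}.
\end{sblem}

\begin{proof}
Let $\chi$ come from $K_1\in\cD$, where $K_1$ contains a frame $t$ of $K$. Let $\omega$ be $\Rsw\chi$ computed over $K_1$. Suppose that the two maps differ at $\chi$. By \ref{perfect} and \ref{rho}, there are $\xi,\eta$ over $K$ with
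\begin{equation}\label{limit}
\omega\wedge\xi=(dE/E)\wedge\eta,\qquad(\chi,T\xi)=\varepsilon(T\eta)+\{\sigma,t\}\ \text{ over }K^+.
\end{equation}
After enlarging $K_1$, the forms $\xi,\eta$ are defined over $K_1$. The first equality also holds there after a further enlargement, since the successive leading terms of the difference die in the limit. The second equality then holds over the completion $L$ of $K_1(T_1)$, with $T_1=T^{1/p^k}$, once $K_1$ and $k$ are large.

Extend $t$ by a tuple $c$ to a frame of $K_1$. Let $T'$ be the variable of $L^+$, and put $z=T_1-T'$. As $L$ is small, $\Rsw(\chi_L)=\omega$. Apply (\ref{char}) and \ref{rho} over $L^+$ to $T\xi\wedge\dl c\wedge\dl z$. Comparison with (\ref{limit}) gives $\{\sigma,t,c,z\}=0$. But $\sigma=\as(z/p)+\as(T'/p)$ and $\{\as(z/p),z\}=0$. Hence $\{\as(T'/p),t,c,z\}=0$. This contradicts (\ref{nonzero}) for the completion of $K_1(z)$.
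\end{proof}

\begin{sbpara}
We prove property 3. Both maps commute with extensions. Also a finitely generated field has a relatively perfect extension which is a higher local field \cite[3.5.3]{KLS}. So we may assume that $F$ is an $r$-dimensional local field.

Put $m_0=\max(n-e_K,[n/p])$. On $\m^{m_0+1}$, the function $\ex$ agrees modulo $\m^{n+1}$ with the truncated exponential of \cite{KLS}. In case (b) this uses $p(n-e_K)-e_K\geq n$. For normalized $E$ and $x=\sum_{0\leq i<e_K}x_iu^{-i}$ with $x_i\in W$, we have $\res(x\dl t/E)=x_0/p$. Now apply to (\ref{char}) the isomorphism $H^{r+2}(K)\cong\Q_p/\Z_p$ that defines the reciprocity map. We obtain the formula \cite[3.1.2(ii)]{KLS} characterizing (\ref{old}), up to a sign depending only on conventions. The sign is $+$ because both maps lift $\rsw$. This completes the proof of \ref{A}.
\end{sbpara}

\subsection{Applications}

\begin{sbthm}\label{cond}
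Let $a_K$ be the length of the torsion part of the completion of $\Omega^1_{O_K}(\log)$. Let $L/K$ be an extension of ramification index $e$, and put $\delta=a_L-ea_K$. Let $\chi\in H^1(K)$ and $n=\Sw\chi$. Then
$$\Sw\chi_L=en-\delta$$
under either of the following conditions.

(i) $F$ is perfect and $en-\delta>\min(\delta,2e_L)/(p-1)$.

(ii) $en>a_L+2e_L/(p-1)$.
\end{sbthm}

\begin{proof}
In $O_K\otimes\Omega^1_S$ write $dE=\pi^{a_K}\alpha$, with $\alpha$ not divisible by $\pi$. As $E$ also defines $O_L$, the pullback of $\alpha$ is divisible exactly by $\m_L^\delta$.

If $F$ is perfect, then $\Rsw\chi=x\alpha/E$ with $\ord_Kx=-n$. Condition (i) says that $en-\delta>e\mu$ in case (a) or in case (b). So the pullback has pole order $en-\delta$, and \ref{A} applies.

Under (ii) use case (b). The equation $dE\wedge\eta=0$ shows that $\Rsw\chi=(x\alpha+\eta')/E$, with $\eta'$ of pole order $\leq m+a_K$. We have $e(\mu+a_K)<en-\delta$. Hence $\ord_Kx=-n$, and again the pullback has pole order $en-\delta$.
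\end{proof}

For perfect $F$, the number $\delta$ is the invariant $\delta_{\rm tor}(L/K)$ of \cite{KLS,Le}. Part (i) removes the hypothesis $\delta<e_L$ from \cite[3.6.3]{KLS} and contains Main Result 2 of \cite{Le}. Part (ii) allows any residue field.

\begin{sbrem}
For $n<e'$ the value $m=[n/p]$ cannot be lowered. Suppose that $F$ is finite and $0\leq m<[n/p]$, and put $i=p(m+1)$. Then $i-m\leq e_K$, so $p$ kills $\Omega^1\lr{\m^{-i}/\m^{-m}}$. It does not kill $F_iH^1(K)/F_mH^1(K)$, which is dual to $(1+\m^{m+1})/(1+\m^{i+1})$.
\end{sbrem}

For large $n$ one might hope for $m=[e_K/(p-1)]$, the limit of convergence of $\exp$. This fails for imperfect residue fields.

\begin{sbprop}\label{sharp}
Let $1\leq c<2-1/p$. The maps in 4 of \ref{A} admit no liftings to homomorphisms $R_K:H^1(K)\to\Omega^1\lr{K/\m_K^{-[ce_K/(p-1)]}}$ which commute with all extensions.
\end{sbprop}

\begin{proof}
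Choose $e$ prime to $p$, divisible by $p-1$, and so large that some integer $i$ satisfies $c<i(p-1)/e<2-1/p$. Put $n=pi-e$. Then $i<n<e'$ and $p\nmid n$. Let $F=\F_p(z)$ and $K=K_0(\pi)$ with $\pi^e=-p$, so that $\zeta\in K$. Embed $K$ in $L=W(\bar F)[1/p](\pi)$ by sending the lift of $z$ to the Teichm\"uller lift. By \ref{kummer} there is $\chi\in F_nH^1(K)$ with $\rsw_n\chi_L=-nz\pi^{-n}\dl\pi$.

Over $L$ we have $j=0$, so (\ref{char}) makes sense with $\ex=\exp$ and $m=[ce/(p-1)]$. It defines a lifting $R^\circ$. The difference $R_L-R^\circ$ is killed by a power of $p$, while $H^1(L)$ is divisible because $L$ has cohomological dimension $1$. Hence $R_L=R^\circ$.

Let $\omega$ be $\Rsw\chi$ in case (a). Then $\Delta=R^\circ(\chi_L)-\omega$ comes from $K$. As $\dl z$ pulls back to $0$, its leading coefficient lies in $F$. On the other hand, let $x=\pi^iy$ with $y\in O_{L'}$. Then $\AH(x)/\exp(x)\equiv1+x^p/p$ modulo $\pi^{n+1}$, and so
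$$\rho(x\Delta)=-\{\chi,1-\pi^ny^p\}=\lambda(-nzy^p\dl\pi)=\lambda(-nz^{1/p}y\dl\pi).$$
Thus $\Delta$ has leading term $-nz^{1/p}\pi^{-i}\dl\pi$, a contradiction.
\end{proof}

\section{The whole wild quotient}

\subsection{The statement}

\begin{sbpara}
In this section $[F:F^p]=p^r<\infty$, and a frame $t$ is fixed. For $I\subset\{1,\dots,r+1\}$, let $t_I$ be the corresponding subtuple. Put
$$M=K_0((u))/(K_0[[u]]+W((u)))=\bigoplus_{i\geq1}(K_0/W)u^{-i},\qquad M^q=M\otimes_S\Omega^q_S.$$
Define operators on forms by
\begin{gather*}
C(x\dl t_I)=\psi(x)\dl t_I,\qquad\Phi(x\dl t_I)=\varphi(x)\dl t_I,\\
D(x\dl t_I)=\sum_{i\notin I}\partial_i(x)\dl t_I.
\end{gather*}
Put $E_0=E$, and $E_k=(E^{p^k}-\varphi(E)^{p^{k-1}})/p^k\in S$ for $k\geq1$. Let $G^q$ be the group of all $\omega\in M^q$ satisfying the following two conditions.

\medskip
(G1) $d\omega=0$ if $p$ is odd, and $d\omega=DdC\omega$ if $p=2$.

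(G2) $\sum_{k\geq0}C^k(E_k\omega)=0$.

\medskip
\noindent The sum is finite, because $C$ takes pole order $\leq n$ to pole order $\leq n/p$.
\end{sbpara}

\begin{sbthm}\label{B}
For every $q\geq1$ there is an isomorphism
$$H^q(K)/F_0H^q(K)\overset\cong\to G^q,\qquad\chi\mapsto\omega_\chi,$$
under which $\Sw\chi$ is the pole order of $\omega_\chi$. For $\chi\in F_nH^q(K)$, the element $\Rsw\chi$ of case (a) is $\omega_\chi$ modulo forms of pole order $\leq[n/p]$, where $1/E$ is expanded in $K_0[[u]]$.
\end{sbthm}

In particular, this determines the images of $\rsw_n$ and of (\ref{old}). Both sides vanish for $q>r+1$, so we assume $j=r+1-q\geq0$.

\subsection{The form attached to a class}

For $x\in uS$ and $g\in S[1/u]^\times$ put
$$\e(x)=\exp\sum_{k\geq0}\frac{\varphi^k(x)}{p^k},\qquad\ell(g)=\frac1p\log\frac{g^p}{\varphi(g)}\in S,\qquad\Theta(x)=\sum_{k\geq0}E_k\varphi^k(x).$$

\begin{sblem}\label{AH}
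1. The map $\e$ is an isomorphism $uS\to1+uS$ with inverse $\ell$. For $x\in u^iS$ we have $\e(x)\equiv1+x\bmod u^{i+1}$ and $\e(x)\equiv\AH(x)\bmod u^{pi}$.

2. If $x\in uS$ is a monomial of level $s$, then $\ell(\AH(x))\equiv x\bmod p^s$.

3. $\Theta(uS)=\ell(1+uES)$.
\end{sblem}

\begin{proof}
Since $\e(x)^p/\varphi(\e(x))=\exp(px)$, Dwork's lemma shows that $\e(x)\in S$. The congruences are clear, and 1 follows. Part 2 follows from
$$\ell(\AH(x))=x+\sum_{k\geq1}(x^{p^k}-\varphi(x)^{p^{k-1}})/p^k.$$

Let $x\in u^iS$. There is a Witt vector $(x_0,x_1,\dots)$ over $S$ with ghost components $\varphi^k(x)$. We have $x_0=x$, and $x_k\in u^{ip^k}S$ by induction. Then
$$\e(\Theta x)=\exp\sum_kE^{p^k}\varphi^k(x)/p^k=\prod_k\AH(E^{p^k}x_k)\equiv1+Ex\bmod u^{i+1}ES.$$
Successive approximation gives 3.
\end{proof}

\begin{sbpara}\label{pair}
For $\omega\in M^q$ and $\xi\in u\Omega^j_{S'}$, write $\omega\wedge\xi=x\dl t$. Let $\lr{\omega,\xi}\in H^{r+2}(K')$ be $\tau$ of the constant term of $x$. By \ref{dual}, $\omega$ is determined by these values as $F'$ varies. By \ref{tau},
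\begin{equation}\label{adj}
\lr{\omega,d\xi}=(-1)^{q+1}\lr{d\omega,\xi},\qquad\lr{\omega,a\Phi\xi}=\lr{C(a\omega),\xi}\quad(a\in S).
\end{equation}
By (\ref{adj}) and 3 of \ref{AH}, condition (G2) is equivalent to
\begin{equation}\label{G2}
\lr{\omega,\ell(f)\dl t_I}=0\quad\text{for all $F'$, all $f\in1+uES'$ and $|I|=j$.}
\end{equation}
In particular it does not depend on the generator $E$.

Suppose $p^s\omega=0$. For $|I|=j-1$ and a monomial $x\in uS'$ of level $s$ and weight $a$, put
$$a_I=\sum_{i\in I}a_i,\qquad P_k^\omega(x)=\lr{\omega,x^k\dl x\wedge\dl t_I}.$$
Then (G1) is equivalent to the following identities, for all such $F'$, $I$ and $x$:
\begin{equation}\label{G1}
P^\omega_1(x)=0\quad(p\text{ odd}),\qquad P^\omega_1(x)+a_IP^\omega_2(x)=0\quad(p=2).
\end{equation}
For odd $p$ this is immediate from (\ref{adj}). For $p=2$ use in addition that $a_Ix^2\dl x\equiv\Phi d\sum_{i\in I}\partial_ix\bmod2^s$, and that $-D$ is adjoint to $x\dl t_I\mapsto\sum_{i\in I}\partial_i(x)\dl t_I$.
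\end{sbpara}

\begin{sbpara}\label{omega}
Let $\chi\in F_nH^q(K)$ with $p^s\chi=0$. Inside symbols, elements of $S'[1/u]$ stand for their images in $K'$. Apply \ref{dual} to $V=u\Omega^j_S/(p^s,u^n)u\Omega^j_S$. We get a unique $\omega_\chi\in M^q$ such that
\begin{equation}\label{defom}
\{\chi,f,t_I\}=\lr{\omega_\chi,\ell(f)\dl t_I}\qquad(f\in1+uS',\ |I|=j)
\end{equation}
for all $F'$. It has pole order $\leq n$. If $\rsw_n\chi=\pi^{-n}\alpha$, its leading term is $u^{-n}\alpha/p$, by (K2). So its pole order is $\Sw\chi$, and the kernel of $\chi\mapsto\omega_\chi$ is $F_0H^q(K)$. The last assertion of \ref{B} follows by comparing (\ref{defom}) with (\ref{char}), using 1 of \ref{AH}.
\end{sbpara}

\begin{sblem}\label{inG}
We have $\omega_\chi\in G^q$.
\end{sblem}

\begin{proof}
Condition (\ref{G2}) holds because $1+uES'$ maps to $1$ in $K'$. With the notation of \ref{pair}, put $P_k=P_k^{\omega_\chi}$ and $A(x)=\{\chi,\AH(x),-1,t_I\}$. Then $2A(x)=0$, so $A=0$ for odd $p$. From $\{t_i,t_i\}=\{-1,t_i\}$ and 2 of \ref{AH} we get
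$$\{\chi,\AH(x^k),x,t_I\}=P_k(x)+a_IA(x^k).$$
For $k=1$ the left side is $0$. This proves (\ref{G1}) for odd $p$.

For $p=2$ we have $\AH(x^2)=\AH(x)\AH(-x)$, and hence $\{\AH(x),-1\}=\{\AH(x^2),-x\}$. Therefore
\begin{equation}\label{two}
A(x)=P_2(x)+(a_I+1)A(x^2).
\end{equation}
Multiplying by $a_I$ gives $a_IA(x)=a_IP_2(x)$, and (\ref{G1}) follows.
\end{proof}

\subsection{Symbols}

The goal of this subsection is \ref{key}, which will let us divide classes by $p$.

\begin{sbpara}
Let $p$ be odd. By a \emph{symbol} we mean a bimultiplicative map $c$ from $(1+uS)\times S[1/u]^\times$ to an abelian group killed by some $p^s$, such that

(i) $c(1-z,z)=0$ for $z\in uS\cap S[1/u]^\times$;

(ii) $c(f,f)=0$ for $f\in1+uS$;

(iii) $c(1+u^NS,-)=0$ for large $N$.
\end{sbpara}

\begin{sblem}\label{symb}
Let $p$ be odd, $c$ a symbol, and $J\subset uS$ an ideal. If $c(1+J,t_i)=0$ for all $i$, then $c(1+J,1+uS)=0$.
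\end{sblem}

\begin{proof}
We show $c(1+u^kJ,1+uS)=0$ by descending induction on $k$. By (ii), $c$ is antisymmetric on $1+uS$. Modulo $1+u^NS$ and $p^s$-th powers, that group is generated by the $1-x$ with $x\in uS$ a monomial of level $s$. Let $a\in u^kJ$. As in (\ref{DS}), applying (i) to $z=-x(1-a)/(1-x)$ gives
$$-c(1-a,1-x)=c(1-ax,x)+c\bigl(1-ax,(1-a)/(1-x)\bigr).$$
The first term on the right vanishes by hypothesis, and the second by induction.
\end{proof}

The next lemma contains the Steinberg relation for the Br\"uckner--Vostokov formula. We include the computation.

\begin{sblem}\label{BV}
Let $p$ be odd, let $\omega\in M^q$ be closed, and let $|I|=j-1$. Put $B(f,g)=\ell(f)\dl g-\ell(g)\Phi\dl f$. Then $c_\omega(f,g)=\lr{\omega,B(f,g)\wedge\dl t_I}$ is a symbol.
\end{sblem}

\begin{proof}
Condition (iii) is clear. By (\ref{adj}), it suffices to show that $B(f,f)$ and $B(1-z,z)$ lie in $d(uS)$. Since $d\ell(g)=(1-\Phi)\dl g$, we have $B(f,f)=d(\ell(f)^2/2)$. Put $l=\ell(z)$. Differentiation in $K_0[[u]]$ gives $B(1-z,z)=dR$, where
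\begin{align*}
R&=\sum_{k\geq1}\Bigl(-\frac{z^k}{k^2}+\frac{\varphi(z)^k}{(pk)^2}+l\,\frac{\varphi(z)^k}{pk}\Bigr)\\
&=-\sum_{p\nmid k}\frac{z^k}{k^2}+\sum_{k\geq1}z^{pk}\sum_{i\geq2}(-1)^i(1-i)\frac{(pk)^{i-2}}{i!}\,l^i.
\end{align*}
The second expression uses $\varphi(z)=z^p\exp(-pl)$. It lies in $uS$ because $p$ is odd.
\end{proof}

\begin{sbprop}\label{key}
Let $p$ be any prime and assume $\zeta\in K$. If $\omega\in G^q$ and $\omega_\chi=p\omega$, then $\{\chi,\zeta\}\in F_0H^{q+1}(K)$.
\end{sbprop}

\begin{proof}
For $j=0$ this is (K1). Otherwise, by \ref{omega}, we must show $\{\chi,\zeta,g,t_I\}=0$ for $|I|=j-1$, all $F'$ and all $g\in1+uS'$. Choose $s$ with $p^s\chi=0$ and $p^s\omega=0$.

Let $p$ be odd, and work over $S'$. The symbols $\{\chi,f,g,t_I\}$ and $p\,c_\omega(f,g)$ agree when $g=t_i$, by (\ref{defom}) and $\ell(t_i)=0$. By \ref{symb} with $J=uS'$, they agree for all $g\in1+uS'$. By (\ref{G2}) and \ref{symb} with $J=uES'$, we also have $c_\omega(1+uES',1+uS')=0$. Let $f\in1+uS$ lift $\zeta$. Then $f^p\in1+uES$, and so
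$$\{\chi,\zeta,g,t_I\}=c_\omega(f^p,g)=0.$$

Let $p=2$. We must show $A(x)=0$ for all monomials $x\in uS'$, in the notation of \ref{inG}. Iterating (\ref{two}) expresses $A(x)$ as a finite integral combination of the elements $P_2^{2\omega}(y)=P_1^\omega(y^2)$, with $y=x^{2^k}$. If $y$ has weight $a$, then (\ref{G1}) for $y^2$ gives
$$P_1^\omega(y^2)=-2a_IP_2^\omega(y^2)=-a_IP_1^\omega(y^4).$$
Since $P_1^\omega$ vanishes on high powers of $y$, iteration gives $P_1^\omega(y^2)=0$.
\end{proof}

\subsection{Surjectivity}

We complete the proof of \ref{B} by showing that every $\omega\in G^q$ is of the form $\omega_\chi$.

\begin{sbpara}
We first reduce to the case where $F$ is separably closed. Let $F'$ be a separable closure of $F$, and suppose $\omega=\omega_{\chi'}$ over $K'$. As $F_0H^q(K')=0$, the class $\chi'$ is unique, hence Galois invariant. The Galois group of $F$ has $p$-cohomological dimension $\leq1$. So the Hochschild--Serre spectral sequence shows that $\chi'$ comes from some $\chi\in H^q(K)$, and then $\omega_\chi=\omega$.

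Next we reduce to $\zeta\in K$; only odd $p$ is concerned. With $F$ separably closed, $L=K(\zeta)$ equals $K(\pi^{1/h})$ for some $h\mid p-1$. Use the frame $(b,\pi^{1/h})$ of $L$. The inclusion $S\subset W[[u^{1/h}]]$ commutes with $\varphi$ and $\psi$, and $E$ defines $O_L$. So $\omega$ satisfies (G1) and (G2) over $L$. Suppose $\omega=\omega_{\chi'}$ there. The Galois group multiplies $u^{1/h}$ by roots of unity in $\Z_p$. This commutes with $\varphi$ and does not change the symbols of the frame. So $\chi'$ is invariant, and it comes from some $\chi\in H^q(K)$. The identity (\ref{defom}) for $\chi$ and $\omega$ holds after restriction from $K'$ to $L'$. That restriction is injective, so $\omega_\chi=\omega$.

From now on $F$ is separably closed and $\zeta\in K$.
\end{sbpara}

\begin{sbpara}\label{modp}
Suppose $p\omega=0$. We use induction on the pole order $n$. Let $u^{-n}\alpha/p$ be the leading term, with $0\neq\alpha\in\bigoplus_IF\dl t_I$. It suffices to find $\chi\in F_nH^q(K)$ with $p\chi=0$ and $\rsw_n\chi=\pi^{-n}\alpha$.

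By (G1), the form $u^{-n}\alpha$ over $F((u))$ is closed. This holds for $p=2$ as well, since $DdC\omega$ has smaller pole order. On closed forms, $C$ is the usual Cartier operator.

Take $E=p-u^{e_K}v$ normalized, and let $v_0\in F$ be the class of $v$. Then $E_1\equiv-1\bmod(p,u)$. In (G2), the term $E\omega$ begins with $-v_0u^{e_K-n}\alpha/p$, and the $k$-th term has pole order $\leq n/p^k$. Hence $n\leq e'$.

If $n<e'$, then $n-e_K<n/p$, and (G2) gives $C(u^{-n}\alpha)=0$. So $u^{-n}\alpha=d(u^{-n}\alpha')$ for some $\alpha'$, and (i) of \ref{kummer} provides $\chi$.

If $n=e'$, then (G2) gives $C\alpha=-v_0\alpha$. The class $c\in F$ of $\pi^{e_K/(p-1)}/(\zeta-1)$ satisfies $c^{p-1}=-1/v_0$. So $c^{-p}\alpha$ is closed and fixed by $C$. By the theorem of Bloch, Gabber and Kato \cite[Thm.~2.1]{BK}, applied to its parts with and without $\dl u$, it is a sum of forms $\dl y$. Now (ii) of \ref{kummer} provides $\chi$.
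\end{sbpara}

\begin{sbpara}
In general we use induction on the order of $\omega$. Write $p\omega=\omega_{\chi_1}$. Since $F_0H^{q+1}(K)=0$, Proposition \ref{key} gives $\{\chi_1,\zeta\}=0$.

Let $\partial\chi_1\in H^{q+1}(K,\Z/p(q-1))$ be the obstruction to dividing $\chi_1$ by $p$. By the compatibility of cup products with connecting maps, $\{\chi_1,\zeta\}$ is, up to sign, the image of $\partial\chi_1\otimes\zeta$ under $H^{q+1}(K,\Z/p(q))\to H^{q+1}(K)$. This map is injective. Indeed, $H^q(K,\Z/p^s(q))$ is generated by symbols for every $s$ \cite[Thm.~5.12]{BK}, so $H^q(K,\Q_p/\Z_p(q))$ is divisible.

Hence $\chi_1=p\chi$ for some $\chi$. The element $\omega-\omega_\chi$ of $G^q$ is killed by $p$, so it comes from $H^q(K)$ by \ref{modp}. This proves \ref{B}.\qed
\end{sbpara}

\end{document}
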